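\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\term}{\mathcal{L}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Term}{\mathit{Term}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\zv}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\op}[1]{\mathsf{#1}}

\begin{document}
\title{Fast Termination of Probabilistic VASS with Arbitrary Control Structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
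\institute{}
\maketitle

\begin{abstract}
We study the worst-case expected termination time $\term(n)$ of a probabilistic vector addition system with states and demonic nondeterminism, started with all counters equal to $n$. For systems whose maximal end components are arranged acyclically, Br\'azdil, Chatterjee, Ku\v{c}era, Novotn\'y and Velan proved that linearity of $\term$ is decidable in polynomial time and that a non-linear $\term$ is in $\Omega(n^2)$. They asked whether linearity is decidable in general. We show that with at most two counters both statements hold without any structural assumption, and that with three counters both fail: linearity is undecidable, and $\term$ can be in $\Theta(n\log n)$. In every dimension, a non-linear $\term$ is in $\Omega(n\log n)$, and undecidability is confined to systems in which a certain computable growth rate is exactly one. We also answer the other question of that paper, by characterizing the strongly connected systems that can run for quadratic time with probability tending to one.
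\end{abstract}

\section{Introduction}

\textbf{Probabilistic VASS.} A vector addition system with states (VASS) is a finite graph whose edges add integer vectors to a tuple of counters. If some vertices choose an edge at random and the others are controlled by an adversary, we obtain a \emph{VASS MDP}. Such models arise from probabilistic programs when tests are replaced by nondeterministic choice. A bound on the running time of the model is then a bound for the program.

\smallskip\noindent
\textbf{Termination Complexity.} Let $\term(n)$ be the largest expected number of steps until some counter is negative, when all counters start at $n$. The main theorem of Br\'azdil et al.~\cite{BCKNV} concerns strongly connected VASS MDPs and has three parts. It is decidable in polynomial time whether $\term\in\bigO(n)$. If $\term\notin\bigO(n)$, then $\term\in\Omega(n^2)$. In that case, for each $\eps>0$, the adversary can enforce $n^{2-\eps}$ steps with probability tending to one. The theorem is extended in~\cite{BCKNV} to \emph{DAG-like} systems, in which no two maximal end components (MECs) are reachable from each other.

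Two questions are left open there. The first is whether linearity is decidable for all VASS MDPs. In general, a run can cycle among several MECs. Each round is repeated with probability less than one but may multiply the counters, and no single MEC reveals which effect prevails. The second question is whether the third part holds for $\eps=0$.

\smallskip\noindent
\textbf{Our Setting.} We use the model of~\cite{BCKNV} with demonic nondeterminism and unrestricted strategies. The angelic case is already solved there for all VASS MDPs.

\smallskip\noindent
\textbf{Our Results.} For VASS MDPs of arbitrary structure we prove the following.
\begin{enumerate}
\item If $\term\notin\bigO(n)$, then $\term\in\Omega(n\log n)$. This is optimal. Moreover, $\Theta(n^\alpha)$ occurs for every rational $\alpha\in(1,2)$.
\item With at most two counters, linearity is decidable in polynomial time, and $\term\notin\bigO(n)$ implies $\term\in\Omega(n^2)$.
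\item With three counters, linearity is undecidable.
\item If all MECs are linear, then $\term\in\bigO(n)$ iff $\rho<1$, where $\rho$ is a computable real number. Hence one algorithm decides all instances except those with $\rho=1$.
\end{enumerate}
For the second question, we give a necessary and sufficient condition that can be checked in polynomial time.

\smallskip\noindent
\textbf{Paper Organization.} Section~\ref{sec-prelim} fixes the notation. Section~\ref{sec-main} states and proves the main theorem, starting with an outline in Subsection~\ref{sec-outline}. Section~\ref{sec-quad} treats the case $\eps=0$. The longer technical proofs are in the appendix.

\smallskip\noindent
\textbf{Related Work.} For non-probabilistic VASS, linear termination was characterized in~\cite{BCKNVZ} and polynomial degrees in~\cite{Zuleger}. Work on VASS MDPs after~\cite{BCKNV} has mostly concerned bounds that hold with high probability. Ajdar\'ow and Ku\v{c}era~\cite{AK} introduced such estimates. Ajdar\'ow determined the polynomial ones for strongly connected systems, up to factors $n^{\pm\eps}$~\cite{A25}, and separated almost polynomial from subexponential behaviour in general systems~\cite{A26}. These results do not decide linearity of the expectation, which may be dominated by rare runs. For that problem, the recent account in~\cite{A26} lists only the DAG-like result. It also reports that the linear/quadratic dichotomy is known to fail for expected \emph{counter values}. Qualitative reachability in VASS-induced MDPs is undecidable under a different semantics, in which transitions can be disabled~\cite{ACMSS}.

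Our number $\rho$ is a nonlinear relative of the joint spectral radius of matrices, for which the test ``$\leq 1$'' is undecidable~\cite{BT}. We need the strict inequality and do not use that result. Lemma~\ref{lem-bw} is an analogue, with random branching, of the Berger--Wang formula~\cite{BW}, which Lins and Peperko~\cite{LP} extended to order-preserving homogeneous maps. Our reduction borrows two ideas. Encoding two counters as $2^{-i}3^{-j}$ and letting an opponent audit the zero tests is familiar from weighted timed games~\cite{BBR,GOVW}. Restarting a simulation so that its errors accumulate goes back to lossy counter machines~\cite{Mayr}.

\section{Preliminaries}\label{sec-prelim}

We write $\R_+$ for the non-negative reals and $|\bv|$ for the maximum norm. Vectors are compared componentwise. The all-ones vector is $\one$, the indicator vector of a set $S$ is $\one_S$, the $i$-th unit vector is $\be_i$, and $\bn=n\one$. The letter $C$ denotes positive constants that may change between occurrences. They never depend on the strategy or on the initial counter values.

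\subsection{VASS Markov Decision Processes}

\begin{definition}
A $d$-dimensional \emph{VASS MDP} is a tuple $\A=(Q,(Q_n,Q_p),T,P)$. The finite set $Q$ is partitioned into nondeterministic states $Q_n$ and probabilistic states $Q_p$. The finite set $T\subseteq Q\times\Z^d\times Q$ contains at least one transition out of each state. For each $p\in Q_p$, the function $P$ gives a distribution with positive rational values on the transitions out of $p$.
\end{definition}

The vector $\bu_t$ of a transition $t$ is its \emph{update}, and $D=\max_t|\bu_t|$. A \emph{strategy} maps each finite path ending in $Q_n$ to a distribution on the next transition. It is \emph{MD} if it always picks one fixed transition in each state. A \emph{configuration} $p\bv\in Q\times\Z^d$ is \emph{terminal} if $\bv\not\geq\zv$. Adding the updates of an infinite path to an initial vector gives a sequence of configurations, and $\Term$ is the index of the first terminal one, or $\infty$. We put
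\[
\term(n)=\max_{p\in Q}\ \sup_\sigma\ \Exp^\sigma_{p\bn}[\Term].
\]
Enlarging the initial vector cannot decrease $\Term$ on any path. So $\term$ is non-decreasing and equals the function $\term_d$ of~\cite{BCKNV}.

\subsection{End Components and Flows}

An \emph{end component} is a strongly connected set of states in which each nondeterministic state has some successor, and each probabilistic state has all its successors, inside the set. A \emph{block} is either a MEC or a single state lying in no MEC. A transition is \emph{inner} if both its ends lie in one MEC, and \emph{outer} otherwise. An \emph{exit} of a block is an outer transition out of one of its nondeterministic states. If the block is a probabilistic state lying in no MEC, its only exit is the random choice in that state. We write $e(q)$ for the probability that the exit $e$ leads to $q$.

A \emph{flow} of a MEC is a non-negative vector $\bx$, indexed by its inner transitions, such that inflow equals outflow in every state and the outflow of every probabilistic state is split according to $P$. Its \emph{effect} is $\Delta(\bx)=\sum_t\bx(t)\bu_t$. Let $\K_B$ be the cone of effects of flows of the block $B$, with $\K_B=\{\zv\}$ if $B$ is not a MEC.

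Take an MD strategy $\sigma_l$ of a MEC and a bottom strongly connected component $\B_l$ of the resulting Markov chain. The stationary transition frequencies of $\B_l$ form a flow, whose effect $\bi_l$ is called an \emph{increment}. We use the following known facts; for (a)--(d) see~\cite{Alfaro,Puterman}.

\begin{description}
\item[(a)] There is $J$ such that, for all strategies and initial states, the expected number of outer transitions is at most $J$. Hence at least $k$ of them occur with probability at most $C\theta^k$, for some $\theta\in(0,1)$.
\item[(b)] Inside a MEC one can \emph{walk} to any given state, that is, reach it almost surely by an MD strategy. The length of the walk has an exponential tail.
\item[(c)] Every flow is a non-negative combination of the stationary flows of the $\B_l$.
\item[(d)] Playing $\sigma_l$ for $N$ steps in $\B_l$ has total update $N\bi_l+M_N+\bigO(1)$, where $(M_N)$ is a martingale with bounded differences and $M_0=\zv$.
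\item[(e)] (\cite[Section~3]{BCKNV}) Call a MEC \emph{linear} if some $\bw$ with all components positive satisfies $\bw\cdot\bi_l<0$ for all its increments. This is decidable in polynomial time. Viewed as a VASS MDP on its own, a MEC has $\term\in\bigO(n)$ if it is linear, and $\term\in\Omega(n^2)$ otherwise.
\item[(f)] (Hoffman~\cite{Hoffman}) For each matrix $A$ there is $H$ such that, if the system $A\bx\leq\mathbf{b}$ is feasible, then every point violating it by at most $\delta$ is within distance $H\delta$ of a solution.
\end{description}

\section{Linearity of Termination Time in General VASS MDPs}\label{sec-main}

\begin{theorem}\label{thm-main}
The following holds for VASS MDPs of arbitrary structure.
\begin{enumerate}
\item Either $\term\in\bigO(n)$ or $\term\in\Omega(n\log n)$. Some VASS MDP of dimension $3$ has $\term\in\Theta(n\log n)$. For each rational $\alpha\in(1,2)$, some VASS MDP of dimension $4$ has $\term\in\Theta(n^\alpha)$.
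\item In dimension $d\leq2$, it is decidable in polynomial time whether $\term\in\bigO(n)$, and if not, then $\term\in\Omega(n^2)$.
\item In each dimension $d\geq3$, the problem whether $\term\in\bigO(n)$ is $\Sigma^0_1$-complete. It remains undecidable under the promise that either $\term\in\bigO(n)$ or $\term(n)=\infty$ for all $n\geq6$.
\end{enumerate}
\end{theorem}

If some MEC is not linear, a strategy can stay in it, and $\term\in\Omega(n^2)$ by~(e). This case is recognized in polynomial time. \emph{For the rest of this section we therefore assume that all MECs are linear.}

\subsection{Outline of Techniques}\label{sec-outline}

When the counters are large, a stay in a MEC $B$ essentially adds a vector of $\K_B$ chosen by the adversary. This suggests a \emph{fluid model}, in which the only randomness left is that of the exits. We let $\rho$ be the rate at which the expected size of the counters can grow in that model. The fluid model is not accurate forever, as the following noisy variant of the example in~\cite[Section~4]{BCKNV} shows.

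\begin{example}\label{exa}
Let $\lambda\geq2$ be an integer, $\nu\in[1/\lambda,1)$ a rational, and $m\in\{1,2\}$. The VASS MDP $\A(\lambda,\nu,m)$ has counters $x,y$ and $m$ \emph{noise counters}. The states $p_1,p_2,f$ are nondeterministic and $r_1,r_2$ are probabilistic. Updates not listed are zero.
\begin{itemize}
\item From $p_1$ one moves to $r_1$ or to $p_2$.
\item From $r_1$ one returns to $p_1$, adding $(-1,\lambda)$ to $(x,y)$ and an independent fair $\pm1$ to each noise counter.
\item The state $p_2$ has a loop adding $(1,-1)$ to $(x,y)$, and a transition to $r_2$.
\item From $r_2$ one moves to $p_1$ with probability $\nu$, and to $f$ otherwise. The state $f$ has only a loop decrementing $x$.
\end{itemize}
The MECs $\{p_1,r_1\}$, $\{p_2\}$, $\{f\}$ are linear. In the fluid model, round $k$ contributes about $n(\nu\lambda)^k$ to the expected time. In the real system, the noise typically ends the run after about $n^2$ steps, that is, after $\log_\lambda n$ rounds. For $\nu\lambda=1$ this suggests $n\log n$.
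\end{example}

We show that the fluid model can always be followed for $\Omega(\log n)$ steps, which gives the gap. With two counters, a MEC can only exchange one counter for the other, and the question $\rho<1$ becomes a linear program. With three counters, we build systems in which a linear potential can at best be preserved in expectation. Preserving it forces the adversary to empty counters exactly, and this substitutes for zero tests.

\subsection{The Growth Rate}

For $\bv\in\R_+^d$, let $R_B(\bv)=(\bv+\K_B)\cap\R_+^d$. If $\bv'=\bv+\sum_l\alpha_l\bi_l\in R_B(\bv)$ with $\alpha_l\geq0$, then taking the scalar product with the vector $\bw$ of~(e) gives
\begin{equation}\label{eq-size}
\textstyle\sum_l\alpha_l\leq C|\bv|\qquad\text{and}\qquad|\bv'|\leq\Lambda|\bv|
\end{equation}
for a constant $\Lambda\geq2$.

A \emph{fluid step} from $(p,\bv)$, where $p$ lies in the block $B$, consists of choosing $\bv'\in R_B(\bv)$ and an exit $e$ of $B$. It leads to $(q,\bv')$ with probability $e(q)$. If $B$ has no exit, the process stops and all later vectors are $\zv$. A \emph{fluid strategy} makes these choices deterministically from the history. It defines a process $(q_k,X_k)$.

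Call $f\colon Q\times\R_+^d\to\R_+$ \emph{regular} if it is monotone, positively homogeneous and Lipschitz in the vector argument. With $\max\emptyset=0$, put
\[
Ff(p,\bv)=\max_{\bv'\in R_B(\bv)}\ \max_{e}\ \sum_q e(q)f(q,\bv').
\]
Then $Ff$ is regular too. Monotonicity and homogeneity are clear. For the Lipschitz property, apply (f) to the feasible system ``$\bx$ is a flow and $\tilde\bv+\Delta(\bx)\geq\zv$''. It shows that every point of $R_B(\bv)$ is within $C|\bv-\tilde\bv|$ of $R_B(\tilde\bv)$.

By induction, $F^kf(p,\bv)$ is the maximum of $\Exp f(q_k,X_k)$ over fluid strategies from $(p,\bv)$. Let
\[
U_0(p,\bv)=|\bv|,\qquad U_k=F^kU_0,\qquad a_k=\max_pU_k(p,\one).
\]
Since $U_l(p,\bv)\leq a_l|\bv|$, we have $a_{k+l}\leq a_ka_l$. The \emph{growth rate} of $\A$ is
\[
\rho=\lim_k a_k^{1/k}=\inf_{k\geq1}a_k^{1/k}.
\]

\begin{theorem}\label{thm-rho}
Let all MECs of $\A$ be linear. If $\rho<1$, then $\term\in\bigO(n)$. If $\rho\geq1$, then $\term\in\Omega(n\log n)$. If $\rho>1$, then $\term\in\Omega(n^{1+\delta})$ for some $\delta>0$. Given $\A$, the number $\rho$ can be computed to any precision.
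\end{theorem}

We first relate time to counter size in the real system. Let $\tau_0=0$, and let $\tau_k$ be the time just after the $k$-th outer transition, or $\infty$. The steps between $\tau_k$ and $\tau_{k+1}$ form \emph{phase} $k$. If $\tau_k<\Term$, let $s_kV_k$ be the configuration at time $\tau_k$. Otherwise let $V_k=\zv$, with $s_k$ arbitrary.

\begin{lemma}\label{lem-time}
For every strategy and every non-terminal initial configuration $p\bv$,
\[
\Exp[\Term]\leq C\Bigl(1+\sum_k\Exp|V_k|\Bigr)\quad\text{and}\quad
\sum_k\Exp|V_k|\leq C\bigl(|\bv|+\Exp[\Term]\bigr).
\]
\end{lemma}
\begin{proof}
On the event $\tau_k<\Term$, the part of phase $k$ before termination has conditional expected length at most $C(1+|V_k|)$, by~(e). By (a), $\sum_k\calP[\tau_k<\Term]\leq J+1$. This gives the first bound.

For the second, note that $|V_k|\leq|\bv|+D\tau_k$ if $\tau_k<\Term$. The sum of all $\tau_k<\Term$ is at most $\sum_{s<\Term}\#\{k\mid s<\tau_k<\infty\}$. Conditioning on the first $s$ steps and using (a), its expectation is at most $J\,\Exp[\Term]$. \qed
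\end{proof}

The next lemma says that a real phase is not much better than a fluid step.

\begin{lemma}\label{lem-upper}
For each regular $f$ there is $C$ such that, for every strategy and every non-terminal $p\bv$, we have $\Exp f(s_1,V_1)\leq Ff(p,\bv)+C(1+\sqrt{|\bv|})$.
\end{lemma}

Suppose $\rho<1$, and fix $k$ with $a_k<1$. Lemma~\ref{lem-upper} for $f=U_0$ gives $\Exp|V_j|\leq C(1+|\bv|)$ for $j\leq k$. Now apply the lemma to $U_{k-1},\dots,U_0$ in consecutive phases. With Jensen's inequality we get
\[
\Exp|V_k|\leq a_k|\bv|+C(1+\sqrt{|\bv|})\leq\gamma|\bv|+C,\qquad\gamma=(1+a_k)/2<1.
\]
Using this from time $\tau_j$ on yields $\Exp|V_{j+k}|\leq\gamma\,\Exp|V_j|+C\,\calP[\tau_j<\Term]$. Summing over $j$ gives $\sum_j\Exp|V_j|\leq C(1+|\bv|)$. So $\term\in\bigO(n)$ by Lemma~\ref{lem-time}.

The numbers $a_k^{1/k}$ approach $\rho$ from above. To approach it from below, take $p\in Q$ and a non-empty set $S$ of counters. Let $f_{p,S}(q,\bv)$ be $\min_{i\in S}\bv(i)$ if $q=p$, and $0$ otherwise. Put $b_k(p,S)=F^kf_{p,S}(p,\one_S)$.

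\begin{lemma}\label{lem-bw}
We have $\rho=\sup_{k\geq1}\max_{p,S}b_k(p,S)^{1/k}$.
\end{lemma}

The numbers $a_k$ and $b_k(p,S)$ are definable in linear arithmetic with rational coefficients, so they are computable rationals. Hence $\rho$ is computable. Given the lower bound proved next, we also obtain \textbf{the algorithm}: search for $k$ with $a_k<1$ (answer ``linear'') or with some $b_k(p,S)>1$ (answer ``not linear''). It halts unless $\rho=1$. In particular, linearity is in $\Sigma^0_1$.

\subsection{The $n\log n$ Lower Bound}

Conversely, a real phase can imitate a fluid step, at the cost of some slack $\bs$.

\begin{lemma}\label{lem-sim}
There is $C$ with the following property. Let $p$ lie in a block $B$ with an exit $e$. Let $\bu\in\R_+^d$, $\bu'\in R_B(\bu)$ and $N\geq\max\{1,|\bu|\}$. Then there are a strategy from $p$, which almost surely ends phase $0$ by $e$, and a random variable $Z\geq0$ such that:
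\begin{itemize}
\item the expectation of $Z$, given the state to which $e$ leads, is at most $CN^{3/4}$;
\item if the initial vector is $\bu+\bs$, then all counter vectors up to time $\tau_1$ are at least $\bs-Z\one$, and the one at time $\tau_1$ is at least $\bu'+\bs-Z\one$.
\end{itemize}
\end{lemma}

We shall concatenate these strategies, with the data $\bu,\bu',e,N$ of each phase determined by the states to which the earlier exits led. Call the sequence of these states the \emph{branch}. Its distribution is the same as if only the exits were sampled. Later exits do not depend on what happens inside a phase. So the error $Z_j$ of phase $j$ satisfies
\begin{equation}\label{eq-branch}
\Exp[Z_j\mid\text{branch}]\leq CN_j^{3/4}.
\end{equation}

Suppose $\rho\geq1$, so that all $a_k\geq1$. We claim that for every $K$, some fluid strategy from some $(p,\one)$ has $\Exp|X_j|\geq1/2$ for all $j\leq K$. Otherwise, for each $k>K$, a strategy attaining $a_k$ has $\Exp|X_j|<1/2$ for some $1\leq j\leq K$. Then $a_k\leq\frac12\max_{1\leq j\leq K}a_{k-j}$ for all $k>K$. This forces $a_k\to0$, a contradiction.

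Take such a strategy for $K=\lfloor\frac1{20}\log_\Lambda n\rfloor$. By~\eqref{eq-size}, $|X_j|\leq n^{1/20}$ for $j\leq K$. Start $\A$ in $p(2\bn)$. In phase $j<K$, use Lemma~\ref{lem-sim} with $\bu=nX_j$, $\bu'=nX_{j+1}$ and $N=n^{21/20}$. By~\eqref{eq-branch}, the total error has conditional expectation at most $CKn^{4/5}$. So for large $n$, on every branch, it is at most $n$ with probability at least $1/2$. In that event the initial slack $\bn$ absorbs all errors, and $V_j\geq nX_j$ for all $j\leq K$. Therefore
\begin{equation}\label{eq-follow}
\Exp|V_j|\geq\tfrac n2\,\Exp|X_j|\qquad(j\leq K).
\end{equation}
Thus $\sum_j\Exp|V_j|\geq nK/4$, and $\term\in\Omega(n\log n)$ by Lemma~\ref{lem-time}. If $\rho>1$, apply~\eqref{eq-follow} instead to a strategy attaining $a_K\geq\rho^K$. This gives $\term\in\Omega(n^{1+\delta})$ for $\delta=\frac1{20}\log_\Lambda\rho$, and completes the proof of Theorem~\ref{thm-rho}.

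\begin{lemma}\label{lem-exa}
Let $m=2$, or let $m=1$ and $\nu<\lambda^{-1/2}$. Then $\A(\lambda,\nu,m)$ has $\term\in\Theta(n\log n)$ if $\nu=1/\lambda$, and $\term\in\Theta(n^{2+\log_\lambda\nu})$ if $\nu>1/\lambda$.
\end{lemma}

Part~1 of Theorem~\ref{thm-main} follows by taking $\A(2,\frac12,1)$, and $\A(2^b,2^{-a},2)$ for $\alpha=2-a/b$. Irrational degrees occur as well: $\A(3,\frac12,1)$ has degree $2-\log_32$.

\subsection{Two Counters}

Let $d=2$ (if $d=1$, add an idle counter), and write $\bar\imath=3-i$. The \emph{exchange rate} $r_B(i)$ is the largest $r\geq0$ with $-\be_i+r\be_{\bar\imath}\in\K_B$, or $0$ if there is none. It is finite by~\eqref{eq-size}, and is computed by a linear program over flows. For $h\in\R_+^{Q\times\{1,2\}}$ and $p\in B$, define
\[
Gh(p,i)=\max_{e\text{ exit of }B}\ \max\Bigl\{\sum_qe(q)h(q,i),\ \ r_B(i)\sum_qe(q)h(q,\bar\imath)\Bigr\}.
\]
The conditions $\xi\geq\zv$ and $\xi\geq\one+G\xi$ form a system of linear inequalities of polynomial size. So the next lemma proves part~2 of Theorem~\ref{thm-main}.

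\begin{lemma}
If this system is feasible, then $\term\in\bigO(n)$. Otherwise $\term(n)=\infty$ for all sufficiently large $n$.
\end{lemma}
\begin{proof}
Let $\xi$ be a solution, and put $\Phi(p,\bv)=\sum_i\xi(p,i)\bv(i)\geq|\bv|$. The cone $\K_B$ contains no non-zero vector $\geq\zv$. So each $\bv'\in R_B(\bv)$ satisfies $\bv'\leq\bv-s\be_i+s\,r_B(i)\be_{\bar\imath}$ for some $i$ and some $0\leq s\leq\bv(i)$. Hence
\[
F\Phi(p,\bv)\leq\sum_i\bv(i)\,G\xi(p,i)\leq(1-1/|\xi|)\,\Phi(p,\bv).
\]
Thus $\rho<1$, and Theorem~\ref{thm-rho} applies.

Now let the system be infeasible. For $\delta>0$, Brouwer's theorem gives $h_\delta$ in the unit simplex with $Gh_\delta+\delta\one=c_\delta h_\delta$ for some $c_\delta>0$. We have $c_\delta>1$, since otherwise $h_\delta/\delta$ would be a solution. A limit point as $\delta\to0$ gives $h\neq\zv$ with $Gh\geq h$. Scale it so that $|h|=1=h(q_0,i_0)$.

Consider a process $(q_k,i_k,Y_k)$ with $Y_0=1$, in which an amount $Y_k$ is held in counter $i_k$. In each step, take an exit and an option attaining $Gh(q_k,i_k)$, preferring the first option. The first option \emph{keeps} $i_k$ and $Y_k$. The second \emph{converts}: $i_{k+1}=\bar\imath_k$ and $Y_{k+1}=r_B(i_k)Y_k$. If there is no exit, the process stops with amount $0$. Then $h(q_k,i_k)Y_k$ is a submartingale.

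Fix $\zeta\in(1,1/\theta)$. Let $H_k$ be the event that $Y_j\geq\eps\zeta^j$ for all $j\leq k$. Stopping at the first violation and using (a), we get
\[
1\leq\Exp[Y_k;H_k]+\sum_j\eps\zeta^j\cdot C\theta^j .
\]
Fix $\eps\in(0,1)$ so small that $\Exp[Y_k;H_k]\geq1/2$ for all $k$.

We imitate this process in $\A$ from $q_0\bn$, always leaving a reserve in the other counter. Let $R\geq1$ bound all exchange rates, and put
\[
\lambda_k=\frac12+\frac1{2(k+1)},\qquad\mu_k=\frac{\lambda_k-\lambda_{k+1}}R=\frac1{2R(k+1)(k+2)}.
\]
We aim to maintain the invariant
\[
V_k(i_k)\geq\lambda_knY_k\quad\text{and}\quad V_k(\bar\imath_k)\geq\mu_knY_k,
\]
which holds for $k=0$. In phase $k$, use Lemma~\ref{lem-sim} with $\bu=\lambda_{k+1}nY_k\be_{i_k}$, $\bu'=\lambda_{k+1}nY_{k+1}\be_{i_{k+1}}$ and $N=\max\{1,nY_k\}$. Under the invariant, the slack is at least $\mu_knY_k(R\be_{i_k}+\be_{\bar\imath_k})$. Suppose that
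\begin{equation}\label{eq-good}
Z_k\leq(\mu_k-\mu_{k+1})nY_k.
\end{equation}
Then the slack remains at least $\mu_{k+1}nY_k(R\be_{i_k}+\be_{\bar\imath_k})$. So the run does not terminate in this phase, and for both options the invariant holds for $k+1$.

Let $n\geq1/\eps$. On a branch in $H_k$, Markov's inequality and~\eqref{eq-branch} show that~\eqref{eq-good} fails in some phase $j<k$ with probability at most
\[
\sum_{j\geq0}C(j+3)^3(n\eps\zeta^j)^{-1/4}.
\]
For large $n$, independently of $k$, this is at most $1/2$. Then $\Exp|V_k|\geq n/8$ for all $k$, and $\Exp[\Term]=\infty$ by Lemma~\ref{lem-time}. \qed
\end{proof}

\subsection{Undecidability for Three Counters}

We reduce from the halting problem for deterministic two-counter machines started with zero counters~\cite{Minsky}. Fix such a machine, with counters $c_2,c_3$ and first instruction $\ell_0$.

\smallskip\noindent
\textbf{From Machines to Games.} Two players, Demon and Chance, move along a finite graph and update a number $r\in[0,1]$. Each edge carries one of the following operations.
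\begin{itemize}
\item $\op{mul}(c)$, for $c\in\{\frac13,\frac12,1,2,3\}$, replaces $r$ by $cr$. It is \emph{legal} iff $cr\leq1$.
\item $\op{test}$ leaves $r$ unchanged. It is legal iff $r=1$.
\item $\op{reset}$ sets $r$ to $1$. It is always legal.
\end{itemize}
The intended encoding is $r=2^{-c_2}3^{-c_3}$. Every instruction is a vertex of Demon.
\begin{itemize}
\item ``Increment $c_p$ and go to $\ell'$'' has a $\op{mul}(1/p)$ edge to $\ell'$.
\item ``If $c_p=0$ go to $\ell'$, else decrement $c_p$ and go to $\ell''$'' has two edges, each to a new Chance vertex. The first carries $\op{mul}(1)$, and its target has $\op{mul}(1)$ edges to $\ell'$ and to $\mathit{chk}_{\{2,3\}\setminus\{p\}}$. The second carries $\op{mul}(p)$, and its target has $\op{mul}(1)$ edges to $\ell''$ and to $\mathit{chk}_{\{2,3\}}$.
\item The halting instruction has only a $\op{mul}(2)$ loop.
\item The Demon vertex $\mathit{chk}_S$ has a $\op{mul}(p)$ loop for each $p\in S$, and a $\op{test}$ edge to $\ell_0$.
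\end{itemize}
Finally, put a new Chance vertex in front of each vertex $g$. It receives all edges that led to $g$. It has a $\op{mul}(1)$ edge to $g$ and a $\op{reset}$ edge to $g_0$, where $g_0$ is the new vertex in front of $\ell_0$.

\begin{lemma}\label{lem-game}
If the machine does not halt, Demon can keep all plays from $(g_0,1)$ legal forever. If it halts, there is $N$ such that from every position $(g,r)$, Chance can force an illegal move within $N$ moves.
\end{lemma}
\begin{proof}
In the first case Demon follows the machine truthfully. On arrival in $\mathit{chk}_S$, the number $1/r$ is a product of primes from $S$. So Demon can raise $r$ to $1$ and pass the test. Both tests and resets lead back to $(g_0,1)$.

Suppose the machine halts after $N_0$ steps. Chance resets within the first two moves, and never again. It follows the simulation while Demon is truthful, and moves to the check vertex after the first wrong branch. There $r\geq3^{-N_0}$, and $1/r$ is not a product of primes from $S$. So the test is never legal, and at most $2N_0$ loops are. If Demon is always truthful, the halting loop is reached with $r\geq3^{-N_0}$, and again at most $2N_0$ loops are legal. \qed
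\end{proof}

\noindent
\textbf{From Games to VASS MDPs.} For each vertex $g$ and each cyclic shift $(x,y,z)$ of the three counters, there is a \emph{main state} $\langle g;x,y,z\rangle$. It is nondeterministic if $g$ belongs to Demon, and uniformly random otherwise. In this state we write vectors in the order $x,y,z$. The vector $(\alpha,\beta,0)\neq\zv$ represents $r=\alpha/(\alpha+\beta)$.

For each edge from $g$ to $g'$ and each shift, add a \emph{gadget}
\[
\langle g;x,y,z\rangle\to t_1\to t_2\to t_3
\]
with fresh nondeterministic states $t_1,t_2$ and a fresh probabilistic state $t_3$. From $t_3$ one moves to $\langle g';z,x,y\rangle$ with probability $\frac16$, and to a common sink with probability $\frac56$. All these transitions have update $\zv$. The sink has only a loop with update $-\one$. The states $t_1,t_2$ have the following self-loops.
\[
\begin{array}{l|c|c}
\text{operation}&\text{loop at }t_1&\text{loop at }t_2\\\hline
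\op{mul}(c)&\ (-6,\ 6-6c,\ 36c)\ &\ (6,-1,0)\ \\
\op{test}&(-6,0,36)&\text{none}\\
\op{reset}&(-6,0,36)&(0,-1,6)
\end{array}
\]
No $t_3$ lies in an end component. So the MECs are the single states with a self-loop. Each such loop has a negative component, so all MECs are linear.

Define $\Phi(q,\bv)=\bw_q\cdot\bv$ using the weights
\[
\begin{array}{c|ccccc}
q&\text{main}&t_1&t_2&t_3&\text{sink}\\\hline
\bw_q&\ (1,1,1)\ &\ (1,1,\frac16)\ &\ (\frac16,1,\frac16)\ &\ (\frac16,\frac16,\frac16)\ &\zv
\end{array}
\]
All self-loops preserve $\Phi$, and the random choice in $t_3$ preserves it in expectation. Entering $t_1$, $t_2$, $t_3$ decreases $\Phi$ by $\frac56$ times the current value of $z$, $x$, $y$, respectively. Hence $F\Phi\leq\Phi$.

Call a fluid traversal of a gadget \emph{lossless} if these three decreases are zero. It must start from a vector $(\alpha,\beta,0)$, which we assume to be non-zero. It must leave $t_1$ with
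\[
(0,\ \beta+(1-c)\alpha,\ 6c\alpha),
\]
where $c=1$ for $\op{test}$ and $\op{reset}$. This vector is non-negative iff $cr\leq1$. The traversal must then empty $y$ in $t_2$, which for $\op{test}$ is possible iff $\beta=0$. In the new order $z,x,y$ of the counters, the result is
\[
6\bigl(c\alpha,\ \beta+(1-c)\alpha,\ 0\bigr)\ \text{ for }\op{mul}(c),\qquad 6(\alpha+\beta,\,0,\,0)\ \text{ for }\op{test},\op{reset}.
\]
So \emph{a lossless traversal exists iff the operation is legal. It then performs the operation on $r$ and multiplies $\alpha+\beta$ by $6$.}

\smallskip\noindent
\textbf{The machine does not halt.} Start in a main state of $g_0$ with the vector $(6,0,0)$, and follow Demon's legal strategy by lossless traversals. The value $\alpha$ is always a multiple of $6$, so each loop is run an integer number of times. Counters change monotonically along a loop, so they stay non-negative. Hence the traversals are real computations. With probability $6^{-k}$, the first $k$ of them avoid the sink, and the counters then sum to $6^{k+1}$. Thus $\Exp|V_{4k}|\geq3$ for all $k$. By Lemma~\ref{lem-time} and monotonicity, $\term(n)=\infty$ for all $n\geq6$.

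\smallskip\noindent
\textbf{The machine halts.} Let $k=4N+3$, with $N$ from Lemma~\ref{lem-game}. Suppose that $F^k\Phi(q,\bv)=\Phi(q,\bv)$ for some $q$ other than the sink and some $\bv\neq\zv$. Then an optimal fluid strategy incurs no decrease of $\Phi$ on any branch within $k$ steps. With positive probability it is in a main state after at most three steps, with a non-zero vector. From there, the next $N$ traversals are lossless on every branch. This gives Demon a strategy that is legal for $N$ moves against all choices of Chance, contradicting Lemma~\ref{lem-game}.

So $F^k\Phi<\Phi$ on the compact set where $|\bv|=1$ and $q$ is not the sink. By continuity and homogeneity, $F^k\Phi\leq\gamma\Phi$ everywhere for some $\gamma<1$. We have $U_1\leq6\Lambda\Phi$, both sides being $0$ in the sink. Therefore $U_{jk+1}\leq6\Lambda\gamma^j\Phi$ for all $j$. Hence $\rho<1$ and $\term\in\bigO(n)$.

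For $d>3$, add idle counters. This proves part~3 of Theorem~\ref{thm-main}.

\section{Probability of Quadratic Behaviour \& Conclusion}\label{sec-quad}

Now let $\A$ be strongly connected, so that it is a single MEC. We use the dual constraint system of~\cite{AK}. For $\by\in\R_+^d$, $\bz\in\R^Q$ and a transition $t=(p,\bu,q)$, put $\delta(t)=\by\cdot\bu+\bz(q)-\bz(p)$. The pair $(\by,\bz)$ is a \emph{potential} if $\delta(t)\leq0$ for every transition out of a nondeterministic state, and the mean of $\delta$ is at most $0$ in every probabilistic state. Call $t$ \emph{quiet} if $\delta(t)=0$ for all potentials.

\begin{theorem}\label{thm-quad}
Let $\A$ be strongly connected. If some non-zero flow $\bx$ with $\Delta(\bx)\geq\zv$ uses only quiet transitions, then there is $c>0$ with
\[
\lim_{n\to\infty}\ \sup_{p,\sigma}\ \calP^\sigma_{p\bn}[\Term\geq n^2/c]=1.
\]
Otherwise the upper limit of this sequence is less than $1$ for every $c>0$. It is decidable in polynomial time which case holds.
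\end{theorem}

Intuitively, the fluctuations caused by quiet transitions can be repaired by other flows, and the remaining fluctuations cannot. For example, in the running example $\A_1$ of~\cite{BCKNV}, the potential $\by=(1,1)$, $\bz=\zv$ shows that every cycle contains a non-quiet transition. So for $\A_1$ the convergence fails at $\eps=0$.

Both questions of~\cite{BCKNV} are thus answered, and the dimension threshold and the gap in Theorem~\ref{thm-main} are exact. We have not determined the precise growth of $\term$ when $\rho\geq1$. By Lemma~\ref{lem-exa} it can depend on the noise, which the fluid model ignores. We also give no complexity bound for approximating $\rho$.

\appendix
\section{Proofs}

\subsection{A proof of Lemma~\ref{lem-upper}}

Let $B$ be the block of $p$. If $B$ is not a MEC, the first step is an exit and changes the counters by at most $D$. The claim then follows because $f$ is Lipschitz.

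Let $B$ be a MEC, and let $s=\min\{\tau_1,\Term\}$. By (e), $\Exp[s]\leq C(1+|\bv|)$. Let $N(t)$ count the occurrences of the inner transition $t$ in the first $s$ steps. In every state, the inflow and outflow of $N$ differ by at most $1$. For $t$ leaving a probabilistic state $q\in B$, the quantity
\[
N(t)-P(t)\sum_{t'\text{ out of }q}N(t')
\]
is the value at time $s$ of a martingale that starts at $0$ and has differences bounded by $1$. So its second moment is at most $\Exp[s]$. Let $Z$ be the sum of the absolute values of these quantities. Then $\Exp Z\leq C\sqrt{1+|\bv|}$.

Assume $\tau_1<\Term$, since otherwise $f(s_1,V_1)=0$. Then $\bv+\Delta(N)\geq\zv$. So $N$ violates the feasible system ``$\bx$ is a flow and $\bv+\Delta(\bx)\geq\zv$'' by at most $1+Z$. By (f), some $\bv'\in R_B(\bv)$ satisfies $|\bv'-V_1|\leq C(1+Z)$. The exit taken is a single transition leading to $s_1$. Hence
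\[
f(s_1,V_1)\leq f(s_1,\bv')+C(1+Z)\leq Ff(p,\bv)+C(1+Z),
\]
and we take expectations. \qed

\subsection{A proof of Lemma~\ref{lem-bw}}

Let $\beta$ be the supremum in the lemma. Since $\bv\geq(\min_{i\in S}\bv(i))\one_S$, we have $F^kf_{p,S}\geq b_k(p,S)f_{p,S}$. Iterating gives $a_{jk}\geq b_k(p,S)^j$. So $\beta\leq\rho$.

For the converse, fix $\gamma>\beta$, and enlarge $\Lambda$ if necessary so that $\Lambda\geq\gamma$. Call the pairs $(p,S)$ \emph{types}, and let $m$ be their number. Fix $\delta\in(0,\frac16)$ and $I=\lceil d/\delta\rceil$.

\smallskip\noindent
\textbf{Scales.} We choose numbers $1=\eta_1>\dots>\eta_{I+1}>0$ and integers $T_1,\dots,T_I$ inductively. Given $\eta_j$, choose $T_j$ with $(2/\eta_j)^{m/T_j}\leq2^\delta$. In particular $m/T_j\leq\delta$. Then, by continuity, choose $\eta_{j+1}$ so small that
\[
F^lf_{p,S}(p,\ \one_S+\eta_{j+1}\one)\leq2\gamma^l\qquad\text{for all types and all }1\leq l\leq T_j.
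\]
Call $\bv\neq\zv$ \emph{$j$-separated} if no component of $\bv/|\bv|$ lies in $[\eta_{j+1},\eta_j)$. In that case the \emph{$j$-type} of $(p,\bv)$ is $(p,S)$, where $S=\{i\mid\bv(i)\geq\eta_j|\bv|\}$. We then have
\[
\bv\leq|\bv|(\one_S+\eta_{j+1}\one)\qquad\text{and}\qquad|\bv|\leq f_{p,S}(p,\bv)/\eta_j.
\]
Consequently, if $(q_t,X_t)$ has a $j$-type and $1\leq l\leq T_j$, then under every fluid strategy
\begin{equation}\label{eq-loop}
\Exp\bigl[\,|X_{t+l}|\,;\text{ same $j$-type at time }t+l\bigm|\text{history up to }t\bigr]\leq\frac2{\eta_j}\gamma^l|X_t|.
\end{equation}

\noindent
\textbf{Patterns.} Let $k$ be a multiple of all $T_j$. Take a fluid strategy attaining $a_k$ and a branch with $X_k\neq\zv$. All earlier vectors on it are non-zero too. Each of them fails to be $j$-separated for at most $d$ values of $j$. So we can pick $j$ such that at most $\delta k$ of $X_0,\dots,X_{k-1}$ are not $j$-separated.

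Cut $[0,k]$ into windows of length $T_j$. Cut each window into pieces from left to right, as follows. If the current time has a $j$-type that occurs again in the window, the next piece is a \emph{loop} reaching to its last occurrence there. Otherwise the next piece is a \emph{single step}. In each window, every type starts at most one loop and at most one single step. So in total there are at most $mk/T_j\leq\delta k$ loops and at most $2\delta k$ single steps.

The \emph{pattern} of the branch consists of $j$, the cut points, and a label for each piece: its type if it is a loop, and ``single'' otherwise. The number of patterns is at most
\[
I\sum_{s\leq3\delta k}\binom ks(m+1)^s\leq I\cdot2^{\mathrm{H}(3\delta)k}(m+1)^{3\delta k},
\]
where $\mathrm{H}$ is the binary entropy function.

Fix a pattern and condition successively at its cut points. Use~\eqref{eq-loop} for loops and~\eqref{eq-size} for single steps. The branches with this pattern contribute at most
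\[
\gamma^k(\Lambda/\gamma)^{2\delta k}(2/\eta_j)^{mk/T_j}\leq\gamma^k(\Lambda/\gamma)^{2\delta k}2^{\delta k}
\]
to $\Exp|X_k|$. Summing over patterns, taking $k$-th roots and letting $k\to\infty$ gives
\[
\rho\leq\gamma\cdot(\Lambda/\gamma)^{2\delta}\,2^{\delta+\mathrm{H}(3\delta)}(m+1)^{3\delta}.
\]
Now let $\delta\to0$ and then $\gamma\to\beta$. \qed

\subsection{A proof of Lemma~\ref{lem-sim}}

If $B$ is not a MEC, then $\bu'=\bu$. We take $e$ at once and put $Z=D$.

Otherwise we interleave increments, as in the schemes of~\cite{BCKNV}. Write $\bu'-\bu=\sum_l\alpha_l\bi_l$ with $\alpha_l\geq0$. By~\eqref{eq-size}, $\sum_l\alpha_l\leq CN$. Play $m=\lceil\sqrt N\rceil$ rounds. In each round, for each $l$, walk to $\B_l$ and play $\sigma_l$ for $\lfloor\alpha_l/m\rfloor$ steps. At the end, walk to the source of $e$ and take $e$.

Each played segment has length at most $C\sqrt N$. By (d), its total update differs from $(\alpha_l/m)\bi_l$ by at most $CN^{1/4}$ in expectation. Let $Z'$ be the sum of the norms of these differences, plus $D$ times the number of all other steps. By (b), $\Exp Z'\leq CmN^{1/4}\leq CN^{3/4}$.

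After $j$ rounds, the counter vector is within $Z'$ of $\bs+(1-\frac jm)\bu+\frac jm\bu'$, and this point is at least $\bs$. During the following round, the vector stays within $Z'+C\sqrt N$ of the same point. From the end of the last round until time $\tau_1$, it is within $Z'$ of $\bs+\bu'$. So $Z=Z'+C\sqrt N$ works. \qed

\subsection{A proof of Lemma~\ref{lem-exa}}

Sample the noise and the choices in $r_2$ in advance, independently. Let $R\geq1$ be the index of the first choice leading to $f$, so $\calP[R=k]=(1-\nu)\nu^{k-1}$. Let $\tau$ be the first time at which one of the $m$ noise walks, started at $n$, is negative. Let $N$ be the number of transitions out of $r_1$ taken up to termination.

Under any strategy, $N\leq\tau$. The MEC $\{p_1,r_1\}$ is visited at most $R$ times. During a visit $\lambda x+y$ is constant, so $x+y$ grows by a factor of at most $\lambda$. Each transition out of $r_1$ increases $x+y$ by $\lambda-1\geq1$, and no other transition changes it before $f$. Hence $N\leq2n\lambda^R+1$. The loops at $p_2$ and $f$ are taken at most $C(n+N)$ times. So $\Term\leq C(n+N+R)$.

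Conversely, start in $p_1$ and always exhaust $x$ in $\{p_1,r_1\}$ and $y$ in $p_2$. This gives $N\geq\min\{\tau,n\lambda^{R-1}\}$. With $g(t)=\Exp\min\{\tau,t\}$, we conclude that
\[
\term(n)\in\Theta\Bigl(\sum_{k\geq0}\nu^kg(n\lambda^k)\Bigr).
\]
By standard estimates for the simple random walk~\cite{Feller}, $\calP[\tau\geq n^2]$ is bounded away from $0$, and $\calP[\tau>t]\leq C(n/\sqrt t)^m$. Let $K=\lfloor\log_\lambda n\rfloor$. For $k\leq K$, the $k$-th term is $\Theta(n(\nu\lambda)^k)$. For $j\geq1$, we have
\[
g(n\lambda^{K+j})\leq Cn^2\lambda^{j/2}\ \text{ if }m=1,\qquad g(n\lambda^{K+j})\leq Cn^2j\ \text{ if }m=2.
\]
Under the hypothesis of the lemma, the terms with $k>K$ therefore sum to $\bigO(n^2\nu^K)=\bigO(n(\nu\lambda)^K)$. Hence $\term(n)\in\Theta\bigl(n\sum_{k\leq K}(\nu\lambda)^k\bigr)$, which is the claim. \qed

\subsection{A proof of Theorem~\ref{thm-quad}}

Quietness of a transition and the existence of the flow are both tested by linear programming. It remains to prove the two implications.

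\smallskip\noindent
\textbf{The flow exists.} Let $\K$ be the cone of effects of all flows, and let $Y$ be the set of first components of potentials. By Farkas' lemma, $Y$ is the polar cone of $\K-\R_+^d$. So the subspace $W=Y^\perp$ is contained in $\K-\R_+^d$. Since $W$ is positively spanned by finitely many vectors, for each $\xi\in W$ there are $\beta_l\geq0$ with
\begin{equation}\label{eq-repair}
\textstyle\sum_l\beta_l\bi_l\geq-\xi\qquad\text{and}\qquad\sum_l\beta_l\leq C|\xi|.
\end{equation}

The total update $\bu$ of a quiet path from $p$ to $q$ satisfies $\by\cdot\bu=\bz(p)-\bz(q)$ for all potentials. Applying this to finitely many potentials whose first components span the same space as $Y$, we see that $\bu$ is within $\bigO(1)$ of $W$. By (d), the increment of a $\B_l$ with only quiet transitions therefore lies in $W$. By (c), there are $\alpha_l\geq0$ with $\sum_l\alpha_l=1$ and $\sum_l\alpha_l\bi_l\geq\zv$, where $\alpha_l>0$ only for such $\B_l$.

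Let $m=\lfloor\eps n\rfloor$, and play $m$ rounds, each with two parts.
\begin{itemize}
\item \emph{Work.} For each $l$, walk to $\B_l$ and play $\sigma_l$ for $\lceil\alpha_lm\rceil$ steps. These segments have total update $m\sum_l\alpha_l\bi_l+\xi+\bigO(1)$ with $\xi\in W$. Here $|\xi|\leq Cm$, and by (d) the conditional expectation of $|\xi|$ is at most $C\sqrt m$.
\item \emph{Repair.} Take $\beta_l$ as in~\eqref{eq-repair}. For each $l$, walk to $\B_l$ and play $\sigma_l$ for $\lceil\beta_l\rceil$ steps. These segments have total update at least $-\xi-C\one$, plus the martingale terms from~(d).
\end{itemize}
The martingale terms of all repair segments together form one martingale with bounded differences. It moves during $\bigO(m^{3/2})$ steps in expectation. By Doob's inequality, its norm stays below $m$ with probability $1-\bigO(m^{-1/2})$. There are $\bigO(m)$ walks. By (b) and Chebyshev's inequality, their total length is at most $Cm$ with probability tending to $1$. The segments of any single round have total length at most $Cm$.

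So with probability tending to $1$, no counter drops below $n-Cm$ during the $m$ rounds, where $C$ does not depend on $\eps$. For $\eps<1/C$ this gives $\Term\geq m^2$.

\smallskip\noindent
\textbf{The flow does not exist.} Fix $c>0$ and put $m=\lceil n^2/c\rceil-1$. The potentials form a convex cone. So we can choose a single potential with $\delta(t)\neq0$ for all non-quiet $t$. Call a step \emph{active} if it takes a non-quiet transition out of a nondeterministic state, or starts in a probabilistic state having a non-quiet transition. Let $A_s$ count the active steps among the first $s$ steps.

By compactness, there is $\gamma>0$ such that no probability vector on $T$ satisfies all of the following up to error $\gamma$: the flow equations, $\Delta(\bx)\geq\zv$, and zero mass on the non-quiet transitions. Consider the transition frequencies in the first $m$ steps. As in the proof of Lemma~\ref{lem-upper}, they violate the flow equations by $\bigO(m^{-1/2})$ in expectation. If $\Term>m$, their effect is at least $-\frac nm\one$. Their non-quiet mass is at most $A_m/m$. Hence, uniformly in $p$ and $\sigma$,
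\[
\calP[\Term>m,\ A_m\leq\gamma m]\to0.
\]

Let $\Psi_s=\by\cdot\bv_s+\bz(p_s)$, where $p_s\bv_s$ is the configuration at time $s$. Inactive steps do not change $\Psi$. Condition on the history and, in a nondeterministic state, on the chosen transition. Then in an active step, the change $\delta$ of $\Psi$ has mean at most $0$ and second moment bounded away from $0$. Recall that $\exp(-a)\geq1-a+a^2/3$ for $|a|\leq1$. So there is $\kappa>0$ such that, for all small $\lambda>0$,
\[
\exp(-\lambda\Psi_s-\kappa\lambda^2A_s)
\]
is a submartingale. Stop it at $\min\{\Term,m\}$, where $\Psi\geq-C$, and use $\Psi_0\leq Cn$. For $\lambda=K/n$ with $K$ constant, we obtain
\[
\exp(-CK)\leq(1+o(1))\Bigl(\calP[\Term\leq m]+o(1)+\exp(-\kappa\gamma K^2/c)\Bigr).
\]
Choose $K>Cc/(\kappa\gamma)$. Then for large $n$, the probability $\calP[\Term<n^2/c]$ is bounded away from $0$, uniformly in $p$ and $\sigma$. \qed

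\end{document}
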